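# A sharp stability law for approximation from uniform grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how stably a function can be approximated, up to the boundary of a domain, from samples on a Cartesian grid. Let $\beta<1$ be the bandwidth as a fraction of the Nyquist frequency. Fourier extension with singular value threshold $\varepsilon$ has condition number $\varepsilon^{-\beta}$ and limiting accuracy $\varepsilon^{1-\beta}$, up to powers of $\log(1/\varepsilon)$, uniformly as the grid is refined. This holds in every dimension, on boxes and on all $C^{1,1}$ domains. No algorithm, linear or not, achieves a better exponent. On an interval we find the stability constant for every degree, oversampling ratio and threshold. This proves, with the correct exponent, the uniform stability conjectured by Adcock, Huybrechs and Martín-Vaquero. We also answer questions of Adcock and Shadrin and of Wu.

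## 1. Introduction

### 1.1 The problem

Let $\square=[-T,T]^d$, and let $\Omega$ be a nonempty open set whose closure lies in the interior of $\square$. The nodes form a set $\Omega_h$ with $\Omega\cap h\mathbb Z^d\subset\Omega_h\subset\overline\Omega\cap h\mathbb Z^d$. Put
$$\mathcal P_N=\operatorname{span}\{e^{i\pi n\cdot x/T}:|n|_\infty\le N\},\qquad \|y\|_h^2=h^d\sum_{x\in\Omega_h}|y(x)|^2 .$$
We write $\|\cdot\|_\Omega$ and $\|\cdot\|_\square$ for the $L^2$ norms.

Fourier extension fits the data by least squares in $\mathcal P_N$. The system is exponentially ill-conditioned, so singular values below a threshold $\varepsilon\in(0,1)$, typically the unit roundoff, are discarded. If $(s_i,u_i,v_i)$ is a singular system of the sampling map $(\mathcal P_N,\|\cdot\|_\square)\to(\mathbb C^{\Omega_h},\|\cdot\|_h)$, the approximation is
$$F_\varepsilon y=\sum_{s_i>\varepsilon}s_i^{-1}\langle y,u_i\rangle_h\,v_i .$$
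Its *condition number* and *accuracy floor* are
$$\kappa_\varepsilon=\sup_{y}\frac{\|F_\varepsilon y\|_\Omega}{\|y\|_h},\qquad \delta_\varepsilon=\sup_{p\in\mathcal P_N}\frac{\|p-F_\varepsilon p\|_\Omega}{\|p\|_\square}.$$
They control the error, since for every $p\in\mathcal P_N$
$$\|f-F_\varepsilon f\|_\Omega\le\|f-p\|_\Omega+\kappa_\varepsilon\|f-p\|_h+\delta_\varepsilon\|p\|_\square .$$

Both are governed by
$$K(\varepsilon)=\sup_{p\in\mathcal P_N}\frac{\|p\|_\Omega}{\|p\|_h+\varepsilon\|p\|_\square}.$$
Indeed,
$$\max\{\kappa_\varepsilon,\delta_\varepsilon/\varepsilon\}\le2K(\varepsilon),\qquad K(t)\le\max\{\kappa_\varepsilon,\delta_\varepsilon/t\}\quad(t>0).\tag{1}$$
The first inequality holds because $\varepsilon\|p\|_\square\le\|p\|_h$ on the retained singular subspace, with the reverse inequality on the discarded one. The second follows from $p=F_\varepsilon p+(p-F_\varepsilon p)$. The trivial bound $K(\varepsilon)\le1/\varepsilon$ guarantees no accuracy at all.

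Throughout,
$$\lambda=\log(1/\varepsilon),\qquad \beta=Nh/T .$$
The highest frequency in each coordinate is sampled at $2/\beta$ points per wavelength. For $\Omega=(-1,1)$, $h=1/M$ and oversampling ratio $\gamma=M/N$, we have $\beta=1/(\gamma T)$.

### 1.2 Previous results

Platte, Trefethen and Kuijlaars [11] proved that no stable method converges geometrically from equispaced samples of analytic functions. Fourier extension avoids this obstruction by converging only down to a floor. The following was known about its stability.

- Adcock, Huybrechs and Martín-Vaquero [1] reduced the one-dimensional analysis to $\kappa_\varepsilon$ and $\delta_\varepsilon$. On numerical evidence they conjectured that $\kappa_\varepsilon\lesssim\varepsilon^{-a}$ and $\delta_\varepsilon\lesssim\varepsilon^{1-a}$ for all $N$, with $a=a(\gamma;T)\to0$ as $\gamma\to\infty$.
- Adcock and Ruan [2] observed numerically that the trade-off between stability and resolution hardly depends on $T$. They left the proof open.
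- Adcock and Shadrin [3] proved stability for *algebraic* polynomials on an extended interval, with oversampling ratio at least $36\lambda/\sqrt{T^2-1}$. They posed as open problems the corresponding results for Fourier extension and for domains in several dimensions. Fourier extension is used on such domains with fixed oversampling [10].
- Wu [14] studied square collocation for the one-dimensional Poisson equation. He expressed the two constants at thresholds $e^{-\tau N}$, up to factors $e^{o(N)}$, through an equilibrium problem, and found the slope of the resulting "tail law" at $\tau=0$. He left open fixed thresholds, convection–diffusion, higher dimensions, and a conjecture on the shape of the tail law.

Sharp results are also known without regularization [5, 12, 13] and for exact samples of bandlimited functions [8]. To my knowledge, no exponent better than the trivial one was known for Fourier extension at a fixed oversampling ratio, uniformly in $N$, even for $d=1$.

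### 1.3 New results

Call $\Omega$ *regular* if, for some $r_0>0$, it is a union of open balls of radius $r_0$ and open axis-parallel cubes of side $2r_0$. Boxes, finite unions of boxes and $C^{1,1}$ domains are regular.

**Theorem 1 (the stability law).** *Let $\Omega$ be regular and $0<\beta_0<1/2$. There are $C,c>0$, depending only on $\Omega,T,\beta_0$, with the following property. If $\beta_0\le\beta\le1-\beta_0$ and $C\le\lambda\le c/h$, then each of $K(\varepsilon)$, $\kappa_\varepsilon$ and $\delta_\varepsilon/\varepsilon$ lies between*
$$e^{-CE}\varepsilon^{-\beta}\quad\text{and}\quad e^{CE}\varepsilon^{-\beta},\qquad\text{where } E=\log\lambda+\lambda(h\lambda)^{1/4}.$$

In particular, on all grids with $h\le\lambda^{-5}$,
$$\kappa_\varepsilon=\lambda^{O(1)}\,\varepsilon^{-\beta},\qquad\delta_\varepsilon=\lambda^{O(1)}\,\varepsilon^{1-\beta}.$$
The same exponents hold whenever $\lambda\to\infty$ and $h\lambda\to0$. Thus *the fraction of digits lost equals the fraction of the Nyquist band used*. It is independent of the dimension and of the shape of the domain. It involves $\gamma$ and $T$ only through their product, which explains the observation in [2].

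This loss cannot be avoided. Let $\mathcal B$ be the set of functions $f(x)=\int e^{i\xi\cdot x}d\nu(\xi)$, where $\nu$ is a measure of total variation at most $1$ on $[-\pi\beta/h,\pi\beta/h]^d$. Define
$$\operatorname{err}(\varepsilon)=\inf_{\mathcal R}\ \sup\Big\{\sup_\Omega|f-\mathcal R(y)|:\ f\in\mathcal B,\ \max_{\Omega_h}|y-f|\le\varepsilon\Big\},$$
where $\mathcal R$ ranges over all maps from data to functions on $\Omega$.

**Theorem 2 (no method does better).** *Let $\Omega$ be regular and $h<r_0/(2d+6)$. For all $\beta,\varepsilon\in(0,1)$,*
$$\operatorname{err}(\varepsilon)\ge\frac{\varepsilon^{1-\beta}}{50(1+2\beta\lambda)^2}.$$
*In the parameter range of Theorem 1, also $\operatorname{err}(\varepsilon)\le e^{CE}\varepsilon^{1-\beta}$.*

For example, suppose a linear scheme has Lebesgue constant $\Lambda$ and reproduces the plane waves in $\mathcal B$ to accuracy $\delta<\Lambda$. Then $\operatorname{err}(\varepsilon)\le\delta+\Lambda\varepsilon$, and the choice $\varepsilon=\delta/\Lambda$ gives
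$$\Lambda^{1-\beta}\delta^{\beta}\ge\tfrac1{100}\big(1+2\beta\log(\Lambda/\delta)\big)^{-2}.$$

In one dimension we can remove all restrictions on $\varepsilon$. Let $\Omega=(-1,1)$ and $\Omega_h=\{k/M:|k|\le M\}$, with $1\le N\le M$ and $M\ge2$. Put
$$\alpha=\frac\pi T,\qquad\sigma=\pi\beta\le\alpha,\qquad t_*=\frac{1+\cos\alpha}{1+\cos\sigma}\le 1,\qquad c_t(\varphi)=\cos\alpha+t(\cos\varphi-\cos\sigma).$$
For $0\le t\le t_*$ we have $|c_t|\le1$. Define
$$A(t)=\frac{\sin\sigma}{\sigma}\int_0^t\!\!\int_0^\sigma\frac{d\varphi\,du}{\sqrt{1-c_u(\varphi)^2}},\qquad B(t)=\frac{\sin\sigma}{\sigma}\int_0^t\!\!\int_0^\pi\frac{d\varphi\,du}{\sqrt{1-c_u(\varphi)^2}} .$$

**Theorem 3 (all degrees and thresholds).**

*(a) Define $t$ by $NB(t)=\min\{\lambda,NB(t_*)\}$. Then $|\log K(\varepsilon)-NA(t)|\le C\log M$, with $C=C(T)$.*

*(b) Fix $\gamma=M/N$ and put $a_*=\sup_{0<t\le t_*}A(t)/B(t)$. There is $C=C(\gamma,T)$ such that, for all $N$ and all $\varepsilon\in(0,1)$,*
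$$\kappa_\varepsilon+\delta_\varepsilon/\varepsilon\le C(1+\lambda)^C\varepsilon^{-a_*}.$$
*No smaller exponent has this property. Moreover $\beta\le a_*<1$, and $a_*=O(1/\gamma)$ as $\gamma\to\infty$. If $T\le2$, then $a_*=1/(\gamma T)$.*

*(c) If $M=N$, then $A$ is a strictly convex function of $B$ for $T>2$, and a strictly concave one for $T<2$.*

Part (b) is the uniform stability conjectured in [1], with the optimal exponent. Part (c) yields Wu's conjecture (Section 6).

The last theorem extends the key inequality of [3] to Fourier extension and to Lipschitz domains in any dimension. It gives a bounded constant under the linear oversampling condition $Nh\le1/\lambda$.

**Theorem 4 (Lipschitz domains).** *Let $\Omega$ be a Lipschitz domain. There is $C=C(\Omega,T)$ such that, for all $N\ge1$, $h>0$ and $\varepsilon\in(0,1)$,*
$$\sup_\Omega|p|\le C\varepsilon^{-CNh}\Big(\max_{\Omega_h}|p|+\varepsilon\sup_\square|p|\Big).$$
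*Here $p$ is any element of $\mathcal P_N$, or any algebraic polynomial of degree at most $N$ in each variable.*

We do not determine the sharp powers of $\lambda$, or the sharp exponent at general Lipschitz corners.

**Sources of the ideas.** Theorems 1 and 2 rest on the two-constants theorem, applied on the frequency side to the generating function of the *missing* samples. The outer function we use, and the exponent $1-\beta$, are those of the Szegő–Kolmogorov formula for one-step prediction [6]. The window in Section 3 is classical [9]. Section 4 follows the strategy of constrained equilibrium measures [12] and Wu's interpolation at nodes and auxiliary points [14]. Its new ingredient is a closed formula for the measure, suggested by the symbol of Grünbaum's commuting tridiagonal matrix [7]. Section 5 uses the Coppersmith–Rivlin inequality locally, as does [3].

## 2. The half-line and the orthant

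Fix $0<\beta<1$ and $0<\varepsilon\le1$. Let $PW_\beta^d$ be the space of $f\in L^2(\mathbb R^d)$ with spectrum in $[-\pi\beta,\pi\beta]^d$. On this space $\|f\|^2=\sum_{k\in\mathbb Z^d}|f(k)|^2$. For $d=1$ put $Sf=(f(k))_{k\ge0}$. Write $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$.

Let $\omega(z)$ be the harmonic measure of the arc $\{e^{i\xi}:|\xi|\le\pi\beta\}$ in the unit disc, so that $\omega(0)=\beta$. Then
$$\beta(1-2s)\le\omega(-s)\le\beta\quad(0\le s<1),\qquad\omega(z)\le\beta+4|z|\quad(|z|\le\tfrac12).\tag{2}$$
The bound $\omega(-s)\le\beta$ holds because the Poisson kernel at $-s$ increases with $|\xi|\in[0,\pi]$. The other two bounds follow from Harnack's inequality.

Let $H$ be the outer function with $|H|=\varepsilon^{1-\omega}$ and $H(0)>0$. Its boundary modulus is $1$ on the arc and $\varepsilon$ off it. By symmetry, $H>0$ on $(-1,1)$.

For $G=\sum_{j\ge0}G_jz^j$ in the Hardy space $\mathcal H^2$, $x\in\mathbb R$ and $0<r<1$,
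$$\sum_{j\ge0}G_j\operatorname{sinc}(x+1+j)=\frac{r^{x+1}}{2\pi}\int_{-\pi}^\pi e^{i\xi(x+1)}G(re^{i\xi})\,d\xi-\frac{\sin\pi x}{\pi}\int_r^1s^xG(-s)\,ds.\tag{3}$$
Both sides are continuous in $G$, since $|G(z)|\le\|G\|_{\mathcal H^2}(1-|z|^2)^{-1/2}$. For $G=z^j$ and $y=x+1+j$, the right side is $r^y\operatorname{sinc}y+(1-r^y)\operatorname{sinc}y$. This proves (3).

**Lemma 5.** *Let $f\in PW^1_\beta$, $0<r\le1/2$, $D\ge0$ and $x\ge-D$. Then*
$$|f(x)|\le3r^{-D}\varepsilon^{-\beta-4r}\big(\|Sf\|^2+\varepsilon^2\|f\|^2\big)^{1/2}.$$

*Proof.* Put $G(z)=\sum_{j\ge0}f(-1-j)z^j$ and $Y^2=\|f\|^2+\varepsilon^{-2}\|Sf\|^2$. For almost every $\xi$ with $\pi\beta<|\xi|\le\pi$,
$$e^{i\xi}G(e^{i\xi})+\sum_{k\ge0}f(k)e^{-ik\xi}=\hat f(\xi)=0 .$$
So the normalized $L^2$ norm of $G$ is at most $\|Sf\|$ off the arc, and at most $\|f\|$ on it. Hence $\|G/H\|_{\mathcal H^2}\le Y$, and
$$|G(z)|\le Y\varepsilon^{1-\omega(z)}(1-|z|^2)^{-1/2}.$$

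In the sampling series $f(x)=\sum_kf(k)\operatorname{sinc}(x-k)$, the terms with $k\ge0$ contribute at most $\|Sf\|\le\varepsilon Y$. The remaining terms form the left side of (3). By (2), the two terms on the right of (3) are at most $r^{-D}Y\varepsilon^{1-\beta-4r}$ and $\frac12r^{-D}Y\varepsilon^{1-\beta}$ in modulus. Add the three bounds. ∎

Applying this bound one variable at a time would degrade the exponent $1-\beta$ to $(1-\beta)^d$. A spectral decomposition avoids the loss.

**Lemma 6.** *Let $f\in PW_\beta^d$, $0<r\le1/2$ and $b:=\beta+4r\le b_0<1$. For $D\ge 0$ and $x\in[-D,\infty)^d$,*
$$|f(x)|^2\le C(d,b_0)\,r^{-2dD}(1+\lambda)^d\varepsilon^{-2b}\Big(\sum_{k\in\mathbb N_0^d}|f(k)|^2+\varepsilon^2\|f\|^2\Big).$$

*Proof.* The operator $S$ is a contraction. It is injective, as one sees by letting $\varepsilon\to0$ in Lemma 5. Therefore the spectral projections $\Pi_n$ of $(S^*S)^{1/2}$ for the intervals $(e^{-n-1},e^{-n}]$, $n\ge0$, sum to the identity. By Lemma 5 with $\varepsilon=e^{-n}$, evaluation at a point of $[-D,\infty)$ has norm at most $5r^{-D}e^{-(1-b)n}$ on the range of $\Pi_n$.

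The space $PW^d_\beta$ is the Hilbert tensor power of $PW_\beta^1$. For $j\in\mathbb N_0^d$ put $f_j=(\Pi_{j_1}\otimes\dots\otimes\Pi_{j_d})f$ and $|j|=\sum_i j_i$. The $f_j$ are orthogonal, and norms of tensor products of functionals multiply. Hence
$$|f(x)|\le5^dr^{-dD}\sum_je^{-(1-b)|j|}\|f_j\|,$$
$$\sum_{k\in\mathbb N_0^d}|f(k)|^2=\langle(S^*S)^{\otimes d}f,f\rangle\ge e^{-2d}\sum_je^{-2|j|}\|f_j\|^2 .$$
The claim follows from the Cauchy–Schwarz inequality, because
$$\sum_j\frac{e^{-2(1-b)|j|}}{e^{-2|j|}+\varepsilon^2}\le\sum_{|j|\le\lambda}e^{2b|j|}+\varepsilon^{-2}\sum_{|j|>\lambda}e^{-2(1-b)|j|}\le C(1+\lambda)^d\varepsilon^{-2b}.\qquad∎$$

The same outer function shows that the exponent is sharp.

**Lemma 7.** *The function*
$$f_*(x)=\frac1{2\pi}\int_{-\pi\beta}^{\pi\beta}e^{i\xi(x+1)}H(e^{i\xi})\,d\xi$$
*is the Fourier transform of a measure of total variation $\beta$. It satisfies $|f_*(k)|\le\varepsilon$ for all integers $k\ge0$, and*
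$$|f_*(x)|\ge\frac{\varepsilon^{1-\beta}}{25(1+2\beta\lambda)^2}-\varepsilon\qquad(\tfrac14\le x\le\tfrac34).$$

*Proof.* The first claim holds because $|H|=1$ on the arc. Extending the integral to $[-\pi,\pi]$ changes it by at most $\varepsilon$ and gives the left side of (3) with $G=H$. For $x\ge0$, letting $r\to0$ in (3) shows that the extended integral equals
$$-\frac{\sin\pi x}{\pi}\int_0^1s^xH(-s)\,ds .$$
This vanishes at the integers. By (2), $H(-s)\ge\varepsilon^{1-\beta}e^{-2\beta\lambda s}$. For $\frac14\le x\le\frac34$, restrict the integral to $s\le(1+2\beta\lambda)^{-1}$, and use $s^x\ge s$ and $2\sqrt2\,\pi e<25$. ∎

## 3. Proofs of Theorems 1 and 2

We rescale so that the grid is $\mathbb Z^d$. The domain becomes $X=\Omega/h$, the radius $r_0$ becomes $\rho=r_0/h$, and the period becomes $\ell=2T/h$. The space $\mathcal P_N$ becomes the space of $\ell$-periodic trigonometric polynomials with spectrum in $[-\pi\beta,\pi\beta]^d$. All three norms scale by the same factor.

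### 3.1 A window

Put
$$\eta=\max\{1/\lambda,(h\lambda)^{1/4}\},\qquad m=\lceil\lambda\rceil,\qquad R=em/\eta .$$
By the choice of $C$ and $c$ in Theorem 1, we may take $\lambda$ as large and $\eta$ as small as we wish. Then
$$\eta\lambda\le E,\qquad R\le6\lambda^2,\qquad hR\le6\eta^3,\qquad hR^2\le36\lambda\eta^2.\tag{4}$$
The function
$$W(y)=\prod_{i=1}^d\Big(\frac{\sin(\eta y_i/m)}{\eta y_i/m}\Big)^m$$
has spectrum in $[-\eta,\eta]^d$. It satisfies $W(0)=1$ and $W\ge(5/6)^d$ on $[-1,1]^d$, and
$$|W(y)|\le\prod_i\min\{1,R^2/y_i^2\},\qquad|W(y)|\le\varepsilon\ \text{ if }|y|_\infty\ge R.\tag{5}$$
In particular $\|W\|^2\le\int|W|\le(4R)^d\le e^{CE}$.

### 3.2 Upper bounds

Let $x\in X$ and $D_0=dR^2/\rho$. We claim that there are signs $s_i$ such that
$$x+(s_1u_1,\dots,s_du_d)\in X\quad\text{whenever }D_0\le u_i\le R\text{ for all }i.\tag{6}$$
Take a ball or cube containing $x$, as in the definition of regularity, and let the signs point towards its centre $z$. By (4), $\sqrt d\,R<\rho/2$. This proves (6) for a cube, and also for a ball with $|x-z|\le\rho/2$. In the remaining case put $v_i=|z_i-x_i|$. Then $v\cdot u\ge D_0|v|\ge dR^2/2$, so
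$$|v-u|^2\le|v|^2-dR^2+|u|^2\le|v|^2<\rho^2 .$$
This proves (6).

The lattice points $k$ with $s_i(k_i-x_i)\ge D_0$ for all $i$ form an orthant $\mathcal O$. Its vertex is within $D=D_0+1$ of $x$ in each coordinate.

Let $P$ be any bounded function with spectrum in $[-\pi\beta,\pi\beta]^d$. Put $g=P\,W(\cdot-x)$ and $f=g\,W(\cdot-x)$. Both lie in $PW^d_{\beta+2\eta/\pi}$, with $f(x)=P(x)$ and $\|f\|\le\|g\|$. By (5) and (6),
$$\sum_{k\in\mathcal O}|f(k)|^2\le\sum_{k\in X\cap\mathbb Z^d}|g(k)|^2+\varepsilon^2\|g\|^2 .$$
Apply Lemma 6 to $f$ with $r=\eta$, after reflections and an integer translation. By (4),
$$D\log(1/\eta)\le\log\lambda+C\lambda\eta^2\log(1/\eta)\le CE,\qquad\varepsilon^{-5\eta}\le e^{5E}.$$
We obtain, for every $x\in X$,
$$|P(x)|^2\le e^{CE}\varepsilon^{-2\beta}\Big(\sum_{k\in X\cap\mathbb Z^d}|P(k)|^2W(k-x)^2+\varepsilon^2\int|P(x+u)|^2W(u)^2\,du\Big).\tag{7}$$

For periodic $P$, integrate (7) over $X$. Since $X$ lies in one period cell and $\|W\|^2\le e^{CE}$, we get
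$$K(\varepsilon)\le e^{CE}\varepsilon^{-\beta}.$$

For the upper bound in Theorem 2, let $\mathcal R(y)$ be any element of $\mathcal B$ within $\varepsilon$ of the data. The error $P$ is bounded by $2$ everywhere and by $2\varepsilon$ at the nodes. Since $\sum_kW(k-x)^2=\|W\|^2$, inequality (7) gives $|P|\le e^{CE}\varepsilon^{1-\beta}$ on $X$.

### 3.3 Lower bounds

By regularity and compactness, $X$ contains an open ball or cube of the prescribed size that touches the hyperplane $x_1=\inf_Xx_1$. In the case of a cube, pass to its inscribed ball. Let $x^*$ be the point of contact, and put
$$k_0=\lceil x_1^*\rceil,\qquad x^0=(k_0,x_2^*,\dots,x_d^*).$$
Every node satisfies $k_1\ge k_0$. If $\rho>2d+6$, the ball, and hence $X$, contains
$$J=x^0+[\tfrac14,\tfrac34]\times[-1,1]^{d-1}.$$

The functions $\pm f_*(x_1-k_0)$ and the constants $\pm\varepsilon$ all belong to the rescaled class $\mathcal B$. All are compatible with zero data. Therefore
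$$\operatorname{err}(\varepsilon)\ge\max\{|f_*(\tfrac12)|,\varepsilon\}\ge\tfrac12\big(|f_*(\tfrac12)|+\varepsilon\big).$$
With Lemma 7, this completes the proof of Theorem 2.

To bound $K$ from below, take $f_*$ with $\beta'=\beta-2\eta/\pi$ in place of $\beta$, and set
$$g(y)=f_*(y_1-k_0)W(y-x^0)^2,\qquad P(y)=\sum_{n\in\mathbb Z^d}g(y+\ell n),\qquad V(y)=\sum_{n\in\mathbb Z^d}|W(y-x^0+\ell n)|.$$
The function $g$ is integrable with spectrum in $[-\pi\beta,\pi\beta]^d$. So $P$ belongs to the rescaled $\mathcal P_N$.

The set $\overline\Omega$ has positive distance from $\partial\square$, and $hR$ is small. Hence $\ell\ge R$, and $|y-x^0+\ell n|_\infty\ge R$ for $y\in\overline X$ and $n\ne0$. Also, the points $k+\ell n$, with $k$ a node, are $1$-separated. By (5), $V\le C$, and both the integral of $V$ over a period cell and its sum over the nodes are at most $CR^d$.

By (5) and Lemma 7:

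- $|P|\le V$ everywhere;
- $|P|\le\varepsilon V$ at the nodes;
- $|P|\ge c\lambda^{-2}\varepsilon^{1-\beta'}-C\varepsilon$ on $J$.

Since $\beta'\ge\beta_0/2$ and $\lambda$ is large,
$$K(\varepsilon)\ge cR^{-d/2}\lambda^{-2}\varepsilon^{-\beta'}\ge e^{-CE}\varepsilon^{-\beta}.$$

### 3.4 The two constants separately

After adjusting $C$ and $c$, the bounds just proved and (1) give a constant $C_1$ such that
$$\kappa_\varepsilon,\ \delta_\varepsilon/\varepsilon\le e^{C_1E}\varepsilon^{-\beta},\qquad K(t)\ge e^{-C_1E}t^{-\beta}\quad(\varepsilon^2\le t\le\varepsilon^{1/2}).$$
Put $s=3C_1E/\beta_0$. We may assume $s\le\lambda/2$, because $E/\lambda$ is as small as we wish.

For $t=\varepsilon e^s$ these bounds give $K(t)>\delta_\varepsilon/t$. So (1) forces $\kappa_\varepsilon\ge K(t)\ge e^{-CE}\varepsilon^{-\beta}$.

For $t=\varepsilon e^{-s}$ they give $K(t)>\kappa_\varepsilon$. So (1) forces $\delta_\varepsilon\ge tK(t)\ge e^{-CE}\varepsilon^{1-\beta}$. Theorem 1 is proved. ∎

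## 4. Proof of Theorem 3

Use the angle $\theta=\pi x/T$. The interval becomes $I=[-\alpha,\alpha]$. The nodes are $k\Delta$, $|k|\le M$, where $\Delta=\alpha/M=\sigma/N$. Fix $t\in(0,t_*]$ and put
$$\theta_-=\arccos c_t(0),\qquad\theta_+=\arccos c_t(\pi).$$
Then $0\le\theta_-<\alpha<\theta_+\le\pi$, and $\theta_+=\pi$ when $t=t_*$.

### 4.1 An explicit equilibrium measure

For $\operatorname{Im}\theta>0$ define
$$w(\theta)=\cos\sigma-\frac{t\sin^2\sigma}{\cos\theta-\cos\alpha},\qquad\xi(\theta)=\arccos w(\theta).$$
As a Möbius function of $\cos\theta$, $w$ maps $[\cos\theta_+,\cos\theta_-]$ onto $(\mathbb R\cup\{\infty\})\setminus(-1,1)$. In the upper half-plane $\cos\theta\notin[-1,1]$. So the principal branch $\xi$ is holomorphic and $2\pi$-periodic there, with $0<\operatorname{Re}\xi<\pi$ and $\xi(i\infty)=\sigma$.

On the real axis $\operatorname{Re}\xi$ is even. It equals $\pi$ for $\theta_-<|\theta|<\alpha$ and $0$ for $\alpha<|\theta|<\theta_+$. Since it is bounded and even,
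$$\xi=\sigma+\sum_{n\ge1}a_ne^{in\theta}$$
with real, square-summable coefficients.

On the circle put
$$d\mu=\frac{\operatorname{Re}\xi}{\pi\Delta}\,d\theta,\qquad\chi(u)=\log|2\sin(u/2)|,\qquad U=\chi*\mu .$$
The measure $\mu$ has mass $2N$ and density at most $1/\Delta$. From $\chi(u)=-\sum_{n\ge1}n^{-1}\cos nu$ we get
$$U=-\Delta^{-1}\sum_{n\ge1} n^{-1}a_n\cos n\theta,\qquad U'=\operatorname{Im}\xi/\Delta .$$

For $0<\operatorname{Re}\theta<\pi$ and $\operatorname{Im}\theta>0$ we have $\operatorname{Im}w<0$, hence $\operatorname{Im}\xi>0$. So on $(0,\pi)$ the boundary value of $\operatorname{Im}\xi$ is $\operatorname{arcosh}|w|$ on $(\theta_-,\theta_+)$, and zero elsewhere. Thus $U$ is even, constant on $[0,\theta_-]$, increasing on $[\theta_-,\theta_+]$ and constant on $[\theta_+,\pi]$.

Parametrize $(\theta_-,\theta_+)$ by $\cos\theta=c_t(\varphi)$, $0<\varphi<\pi$. Then $\theta<\alpha$ corresponds to $\varphi<\sigma$, and
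$$\sqrt{w^2-1}=\frac{\sin\sigma\sin\varphi}{|\cos\varphi-\cos\sigma|},\qquad\partial_t\operatorname{arcosh}|w|=\frac{\sin\sigma}{t\sin\varphi},\qquad d\theta=\frac{t\sin\varphi\,d\varphi}{\sqrt{1-c_t(\varphi)^2}} .$$
Here $\partial_t$ is taken at fixed $\theta$. For fixed $\theta\ne\alpha$, $\operatorname{Im}\xi$ is absolutely continuous in $t$ and vanishes for small $t$. Tonelli's theorem therefore gives
$$U(\alpha)-U(0)=NA(t),\qquad U(\pi)-U(0)=NB(t).\tag{8}$$
In particular $A$ and $B$ are finite and continuous on $[0,t_*]$.

### 4.2 Proof of (a)

Put $m_k=\mu([-\alpha,k\Delta])$ and $I'=[\theta_+,2\pi-\theta_+]$. Let $Z$ consist of

- the node $-\alpha$, and the nodes $k\Delta$, $-M<k\le M$, with $\lceil m_k\rceil>\lceil m_{k-1}\rceil$;
- points $\zeta_j\in I'$ with $\mu([\theta_+,\zeta_j])=j-\frac12$, for $1\le j\le\lfloor\mu(I')\rfloor$.

Since $0\le m_k-m_{k-1}\le1$ and $\mu(I)+\mu(I')=2N$, the set $Z$ has
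$$1+\lceil\mu(I)\rceil+\lfloor\mu(I')\rfloor=2N+1$$
points. They are $\Delta/2$-separated. On every arc, their number differs from the $\mu$-measure of the arc by $O(1)$.

For $\zeta\in Z$ define the trigonometric polynomial of degree $N$
$$Q_\zeta(\theta)=\prod_{\zeta'\in Z\setminus\{\zeta\}}2\sin\frac{\theta-\zeta'}2 .$$
The truncated kernel $\tilde\chi=\max\{\chi,\chi(\Delta/4)\}$ has supremum norm and total variation $O(\log M)$, and $\|\tilde\chi-\chi\|_{L^1}=O(\Delta)$. Integration by parts gives
$$\sum_{\zeta'\ne\zeta}\tilde\chi(\theta-\zeta')=U(\theta)+O(\log M).$$
Consequently
$$|Q_\zeta(\theta)|\le M^Ce^{U(\theta)}\ \text{ for all }\theta,\qquad|Q_\zeta(\theta)|\ge M^{-C}e^{U(\theta)}\ \text{ if }\operatorname{dist}(\theta,Z\setminus\{\zeta\})\ge\Delta/4.\tag{9}$$
The same kernel bounds and $d\mu\le d\theta/\Delta$ show that $U$ varies by $O(\log M)$ over any distance $\Delta$.

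*Upper bound.* Every $p\in\mathcal P_N$ satisfies $p=\sum_{\zeta\in Z}p(\zeta)Q_\zeta/Q_\zeta(\zeta)$. We have $U(0)\le U\le U(\alpha)$ on $I$, and $U=U(\pi)$ on $I'$. By (8) and (9),
$$\sup_I|p|\le M^Ce^{NA(t)}\Big(\max_{|k|\le M}|p(k\Delta)|+e^{-NB(t)}\sup_{\mathbb R}|p|\Big).$$
If $t<t_*$, then $e^{-NB(t)}=\varepsilon$. If $t=t_*$, there are no points $\zeta_j$ and the last term is absent. Passing to $L^2$ norms costs a factor $O(M^{1/2})$. Hence $K(\varepsilon)\le M^Ce^{NA(t)}$.

*Lower bound.* The density of $\mu$ equals $1/\Delta$ for $\theta_-<|\theta|<\alpha$. So $Z$ contains all nodes in $[-\alpha,-\theta_-]$ and all nodes in $[\theta_-+\Delta,\alpha]$. Let $\zeta$ be the largest node in $[-\alpha,-\theta_-]$, and take $p=Q_\zeta$. Every node at which $p$ does not vanish lies within $\Delta$ of $[-\theta_-,\theta_-]$. By (8) and (9):

- $|p|\le M^Ce^{U(0)}$ at all nodes;
- $\varepsilon|p|\le M^C\varepsilon e^{U(\pi)}\le M^Ce^{U(0)}$ everywhere;
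- $|p|\ge M^{-C}e^{U(\alpha)}$ on $[\alpha-\frac34\Delta,\alpha-\frac14\Delta]$.

Hence $K(\varepsilon)\ge M^{-C}e^{NA(t)}$. ∎

### 4.3 Proof of (b)

The integrand $(1-c_u(\varphi)^2)^{-1/2}$ tends uniformly to $1/\sin\alpha$ as $u\to0$. So $A/B\to\beta$ as $t\to0$. Since $A/B$ is continuous and less than $1$, we get $\beta\le a_*<1$. The integrand is always at least $1$, and for $0\le\varphi\le\sigma$ it tends uniformly to $1/\sin\alpha$ as $\sigma\to0$. Hence $a_*\le(1+o(1))\beta/\sin\alpha$ as $\gamma\to\infty$.

By (1) it suffices to bound $K$. Part (a) gives $K(\varepsilon)\le M^C\varepsilon^{-a_*}$, which is enough if $M\le\lambda^5$. If $M>\lambda^5$ and $\lambda$ is large, use Theorem 1. If $\lambda$ is bounded, use $K\le1/\varepsilon$. Optimality of $a_*$ follows from (a) and (1), on taking $\varepsilon=e^{-NB(t)}$ with $t$ fixed and $N\to\infty$.

Now let $T\le2$, so that $\cos\alpha\le0$. For $v\in[0,1]$ put $y_1=c_u(\sigma v)$ and $y_2=c_u(\pi-(\pi-\sigma)v)$. Then $y_1\ge y_2$, and
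$$\tfrac12(y_1+y_2)=\cos\alpha-u\cos\sigma+u\sin\tfrac{\pi v}2\,\sin\big((\tfrac\pi2-\sigma)v\big).$$
If $\sigma\le\pi/2$, the last term is at most $u\cos\sigma$. If $\sigma\ge\pi/2$, the last term is nonpositive and $\cos\alpha\le\cos\sigma\le u\cos\sigma$. In both cases $y_1+y_2\le0$, so $|y_1|\le|y_2|$.

The mean of the integrand over $(0,\sigma)$ is therefore at most its mean over $(\sigma,\pi)$. This says $A'\le\beta B'$, and so $a_*=\beta$. ∎

*Remark.* The exponent proposed in [1] was extrapolated from the end of the spectrum, which here corresponds to $A(t_*)/B(t_*)$. For $T\le2$ the comparison above is strict unless $(\gamma,T)=(1,2)$. Apart from that case, the end-of-spectrum ratio is smaller than the true exponent $1/(\gamma T)$.

### 4.4 Proof of (c)

Let $\alpha=\sigma$, so that $t_*=1$. Put $a=1-\cos\sigma$ and $b=1+\cos\sigma$. The substitution $\cos\varphi=\cos\sigma+as$ gives
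$$A'(t)=\frac{\sin\sigma}\sigma\int_0^1\varrho_t(s)\,ds,\qquad\varrho_t(s)=\big[(1-s)(1-ts)(b+as)(b+ats)\big]^{-1/2}.$$
The same formula with $a$ and $b$ exchanged gives $B'-A'$. So $(B'-A')/A'$ is the mean of $\sqrt{g(s)g(ts)}$ with respect to the weight $\varrho_t$, where $g(s)=(b+as)/(a+bs)$.

If $T>2$, then $a<b$. So $g$ is strictly decreasing, and
$$2\,\partial_s\partial_t\log\varrho_t=\frac1{(1-ts)^2}-\frac{ab}{(b+ats)^2}>0 .$$
The $t$-derivative of the mean has two terms. The first is the mean of $\partial_t\sqrt{g(s)g(ts)}$, which is negative. The second is the covariance of $\sqrt{g(s)g(ts)}$ and $\partial_t\log\varrho_t$. It is nonpositive, because one function decreases in $s$ and the other increases.

Hence $dA/dB$ is strictly increasing. For $T<2$, exchange $a$ with $b$ and $A$ with $B-A$. ∎

## 5. Proof of Theorem 4

We use the theorem of Coppersmith and Rivlin [4]. There is an absolute constant $C_0$ such that every polynomial $q$ of degree at most $n\le m$ satisfies
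$$\sup_{[0,m]}|q|\le C_0e^{C_0n^2/m}\max_{\{0,\dots,m\}}|q| .$$
By Chebyshev's growth bound, passing from $[0,m]$ to $[-D,m]$ costs at most a factor $e^{2n\sqrt{D/m}}\le e^{D+n^2/m}$. Applying both facts in each variable gives
$$\sup_{[-D,m]^d}|q|\le\Lambda\max_{\{0,\dots,m\}^d}|q|,\qquad\Lambda=C_1e^{C_1n^2/m},\quad C_1=C_1(d,D)\ge1.\tag{10}$$

We may assume $p\ne0$. We may also assume $Nh\le c_1$ for a small constant $c_1$, since otherwise the theorem is trivial with $C\ge\max\{1,1/c_1\}$.

Write $p_h,p_\Omega,p_\square$ for the suprema of $|p|$ on $\Omega_h,\Omega,\square$. The Bernstein–Walsh inequality, applied in each variable, gives for both classes of polynomials
$$|p(x+z)|\le e^{C_2N|z|_\infty}p_\square\quad(x\in\Omega,\ z\in\mathbb C^d),\qquad\nu:=1+\log(p_\square/p_\Omega)\le C_2N .$$
The first bound uses $\overline\Omega\subset(-T,T)^d$. The second uses that $\Omega$ contains a cube.

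Each $x\in\Omega$ is the apex of a truncated open convex cone in $\Omega$, taken from a fixed finite family. Each cone of the family contains $d$ independent integer directions. So there are $r,D>0$, depending only on $\Omega$, with the following property. For each $x\in\Omega$ there are a node $x_0$ and an integer matrix $V$ with $\|V\|_\infty\le D$ such that
$$x_0+V[0,r]^d\subset\Omega,\qquad x\in x_0+hV[-D,D]^d .$$

Put $m=\lfloor r\nu/(C_2Nh)\rfloor$, so that $mh\le r$. The function $\phi(y)=p(x_0+hVy)$ is bounded by $p_h$ on $\{0,\dots,m\}^d$. On the polydisc $|y|_\infty\le em$ it is bounded by $e^{C_3\nu}p_\Omega$.

Let $q$ be the Taylor polynomial of $\phi$ at $0$ of total degree $n=\lceil(C_3+1)\nu+\log(4C_1)\rceil$. By Cauchy's estimates,
$$|\phi-q|\le e^{C_3\nu-n}p_\Omega\le\frac{e^{-\nu}p_\Omega}{4C_1}\qquad(|y|_\infty\le m).$$

For small $c_1$ we have $m\ge\max\{n,D\}$ and $n^2/m\le CNh\nu$, and therefore $\Lambda\le C_1e^\nu$. Now (10) gives $|p(x)|\le\Lambda p_h+\frac12p_\Omega$. Taking the supremum over $x$,
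$$p_\Omega\le2C_1e^{CNh\nu}p_h .$$
If $p_\Omega\ge\varepsilon p_\square$, then $\nu\le1+\lambda$ and the theorem follows. Otherwise it is trivial. ∎

## 6. Consequences for extended-domain collocation

Wu [14] solves $\mathcal Lu=-u''+ku'=f$ on $(0,L)$, with zero boundary values and constant $k\ge0$. He uses $N$ sine modes of a concentric interval $\tilde I$ of length $TL$, and collocates at the interior points of the grid with $h=L/(N-1)$.

### 6.1 The accuracy floor

Let $\mathsf B$ be Wu's column-normalized collocation matrix, and let $v_w$ be the trial function with coefficient vector $w$. It vanishes at $0$ and $L$. His constants are
$$\gamma_\varepsilon=\sup\frac{\|v_w\|_{L^2(0,L)}}{|w|},\qquad\Gamma_\varepsilon=\sup\frac{\|v_w\|_{L^2(0,L)}}{|\mathsf Bw|}.$$
The first supremum is over the singular subspace with singular values at most $\varepsilon$, and the second is over its orthogonal complement. The bounds in [14] that are uniform in $N$ are $\gamma_\varepsilon,\ \varepsilon\Gamma_\varepsilon\le C$.

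**Corollary 8.** *There is $C=C(L,T,k)$ such that, for $\lambda\ge C$ and $N\ge\lambda^5$,*
$$\gamma_\varepsilon+\varepsilon\Gamma_\varepsilon\le N^{-1/2}\lambda^C\varepsilon^{1-1/T}.$$

*Proof.* The function $\psi=\mathcal Lv_w$ is a trigonometric polynomial of degree $N$ and period $2TL$. By [14, Lemma D.5], $\|\psi\|_{L^2(\tilde I)}\le CN^{-1/2}|w|$ for large $N$.

Since $v_w$ vanishes at the ends of $\tilde I$, we have $\|v_w'\|_{L^2(\tilde I)}^2=\int_{\tilde I}\psi v_w$. This bounds first $v_w'$ and then $v_w''$ by $C\|\psi\|_{L^2(\tilde I)}$ in $L^2(\tilde I)$. By odd reflection, the $L^2$ norm of $\psi$ over a full period is also at most $CN^{-1/2}|w|$. The same energy identity on $(0,L)$ gives $\|v_w\|_{L^2(0,L)}\le(L/\pi)^2\|\psi\|_{L^2(0,L)}$.

Apply Theorem 1 to $\psi$ on $\Omega=(0,L)$, with $\beta=N/((N-1)T)$ and $\|\psi\|_h=h^{1/2}|\mathsf Bw|$. This gives
$$\|v_w\|_{L^2(0,L)}\le N^{-1/2}\lambda^C\varepsilon^{-1/T}\big(|\mathsf Bw|+\varepsilon|w|\big).$$
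Restrict this inequality to the two singular subspaces. ∎

Suppose that a solver has backward error $\varepsilon$, and that the perturbed matrix has smallest singular value at least $\varepsilon/K_0$. For data analytic in the largest region considered in [14], Corollary 2.21(ii) there bounds the $L^2$ error by
$$C\sqrt N(1+\lambda)^{11/2}\big(\varepsilon+(1+2K_0)\varepsilon\Gamma_\varepsilon+K_0\gamma_\varepsilon\big).$$
In the range of Corollary 8, the error is therefore at most
$$C\lambda^C\big((1+K_0)\,\varepsilon^{1-1/T}+\sqrt N\,\varepsilon\big).$$
This holds for convection–diffusion as well as for the Poisson equation. The corresponding a priori bound in [14] is of order $\sqrt N\lambda^{11/2}$ and does not tend to zero with $\varepsilon$.

### 6.2 The tail law in closed form

Let $\alpha=\pi/T$ and $\Theta=[\frac{\pi-\alpha}2,\frac{\pi+\alpha}2]$. For a probability measure $\nu$ on $[0,\pi]$ with density at most $1/\alpha$, put
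$$V_\nu(\vartheta)=\int\log|\cos\vartheta-\cos\varphi|\,d\nu(\varphi).$$
Wu's tail law is $r(\tau)=\max_\Theta V_\nu-\max_{[0,\pi]} V_\nu$, where $\nu$ minimizes the strictly convex functional $-\int V_\nu\,d\nu-2\tau\nu(\Theta)$. The level $\tau$ runs from $0$ to the value at which $\nu$ becomes the uniform measure on $\Theta$. Wu conjectured that $r$ lies below its chord for $T>2$ and above it for $T<2$.

**Corollary 9.** *With $\sigma=\alpha$, the tail law is*
$$\tau=\tfrac12B(t),\qquad r(\tau)=\tfrac12\big(A(t)-B(t)\big),\qquad0<t<1 .$$
*It is strictly convex for $T>2$ and strictly concave for $T<2$. In particular, Wu's conjecture holds.*

*Proof.* Let $\nu$ be the pullback under $\theta=2\vartheta-\pi$ of the measure $\mu/(2N)$ from Section 4.1. It has density at most $1/\alpha$ and is symmetric about $\pi/2$. It is uniform on $\Theta$ exactly when $t=1$. The symmetry and the identity $|\cos^2\vartheta-\cos^2\varphi|=|\sin(\vartheta-\varphi)\sin(\vartheta+\varphi)|$ give
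$$V_\nu(\vartheta)=\frac{U(\theta)}{2N}-\log2 .$$

Take $\tau=B(t)/2$. By Section 4.1, the function $V_\nu+\tau\mathbf 1_\Theta$ is at least $\max V_\nu$ where the density of $\nu$ is positive. It is at most $\max V_\nu$ where the density is below $1/\alpha$. So the first variation of the functional at $\nu$ is nonnegative in every admissible direction, and $\nu$ is the minimizer.

The formula for $r$ now follows from (8). The convexity statement is Theorem 3(c). ∎
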